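\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{kor}[theorem]{Corollary}
\newtheorem{ddd}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbB}{\mathbb{B}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
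\newcommand{\cX}{\mathcal{X}}
\newcommand{\hK}{\widehat{K}}
\newcommand{\hcycl}{\widehat{\mathtt{cycl}}}
\newcommand{\hind}{\widehat{\mathtt{ind}}}
\newcommand{\htr}{\widehat{\mathtt{tr}}}
\newcommand{\tr}{\mathtt{tr}}
\newcommand{\Tr}{\mathtt{Tr}}
\newcommand{\ch}{\mathbf{ch}}
\newcommand{\res}{\mathtt{res}}
\newcommand{\lan}{\lambda^{an}}

\begin{document}
\title{Lott's relation and a transfer index theorem for higher-dimensional arithmetic schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend Lott's relation in differential algebraic $K$-theory from number rings to all regular arithmetic schemes, and from vector bundles to perfect complexes and families of elliptic complexes. With its help we construct an analytic index for algebraic families of flat bundles, whose fibrewise cohomology may jump. We show that this index equals the differential Becker--Gottlieb transfer up to a local term. This term is killed by $4$, and it vanishes for odd-dimensional fibres and on flat classes.
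\end{abstract}

\tableofcontents

\section{Introduction}

This paper proves Lott's relation for arithmetic schemes of arbitrary dimension and derives from it an index theorem in their differential algebraic $K$-theory. Subsection \ref{s:rings} recalls what is known for number rings. Subsection \ref{s:results} states the results, and Subsection \ref{s:org} describes the structure of the proof.

\subsection{Rings of integers}\label{s:rings}

Let $R$ be the ring of integers in a number field. Consider a local system $V$ of $R$-modules on a manifold $M$, with hermitian metrics on its complexifications. Bunke and Gepner \cite{BG} attach to it a class $\hcycl(V)$ in a differential extension of the algebraic $K$-theory of $R$. The main application in the work of Bunke and Tamme \cite{BT} is \emph{Lott's relation}. It says that a short exact sequence of such local systems satisfies
\begin{equation}\label{e:lott}
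\hcycl(V_0)-\hcycl(V_1)+\hcycl(V_2)=a(\cT)\ .
\end{equation}
Here $\cT$ is the finite-dimensional torsion form of Bismut and Lott \cite{BL}, and $a$ turns forms into differential classes.

This proves the first half of a conjecture of Lott \cite{Lott}. The second half concerns a bundle $\pi\colon M\to B$ with closed fibres, and so does the transfer index conjecture of \cite{BG}, which implies it. The prediction is that the classes of the sheaves $R^i\pi_*V$, corrected by the analytic torsion form, add up to the Becker--Gottlieb transfer of $\hcycl(V)$.

The underlying equality in $K$-theory is due to Dwyer, Weiss and Williams \cite{DWW}. On the secondary level, the torsion form has been compared with topological torsion in the presence of fibrewise Morse functions \cite{BGo} or generalized Morse functions \cite{PY}, and for unipotent bundles \cite{PZZ2}. The last result rests on Igusa's axioms \cite{Igusa} and on the gluing formula of \cite{PZZ1}, see also \cite{Yan}. All these works treat a fixed flat bundle. This corresponds to a scheme with zero-dimensional generic fibre.

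\subsection{The higher-dimensional case}\label{s:results}

An \emph{arithmetic scheme} is a regular, separated, noetherian scheme $X$ such that $X_\Q$ is of finite type over $\Q$. A \emph{bundle} on $M\times X$ is a local system on $M$ of vector bundles on $X$, that is, an algebraic family of flat bundles. Bunke and Tamme define differential algebraic $K$-theory and a cycle map in this generality, using the absolute Hodge complex. They prove \eqref{e:lott} only for number rings, and they indicate its connection with Bott--Chern forms when $M$ is a point.

We use their theory and also its analytic variant $\hK(X)^0(M)$. The variant is formed with the real Deligne complex $\cD$ of smooth forms on $M\times X(\C)$, without growth conditions. A bundle with a geometry has a characteristic form $\omega(V)$, which is the curvature of $\hcycl(V)$.

\begin{theorem}\label{t:A}
There is a unique way to assign to every short exact sequence $0\to E_0\to E_1\to E_2\to 0$ of bundles with geometries on a product $M\times X$ a form $\cT$, modulo exact forms, which is natural in $M$ and $X$, vanishes for geometrically split sequences, and satisfies $d\cT=\omega(E_0)-\omega(E_1)+\omega(E_2)$. With this form,
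\[
\hcycl(E_0)-\hcycl(E_1)+\hcycl(E_2)=a(\cT)\ .
\]
This holds in the theory of \cite{BT} and in $\hK(X)^0(M)$. In the latter, for compact $M$, it also holds for exact sequences of local systems of perfect complexes represented by admissible complexes (Definition \ref{d:adm}).
\end{theorem}

Admissible complexes include fibrewise de Rham complexes, and this leads to an analytic index. Let $\pi\colon M\to B$ have closed fibres and a Riemannian structure, and let $V$ be a bundle on $M\times X$ with a hermitian metric. The fibrewise cohomology is in general not a bundle. For example, if $M=S^1$, $B$ is a point and $V$ has holonomy $w\in\mathbb{G}_m=X$, then $R\pi_*V$ is the complex $w-1\colon\cO\to\cO$. So there is no $L^2$-metric on the cohomology. We choose instead a finite-rank model $E$ of $R\pi_*V$ and construct from heat operators an analytic torsion form $\cT^{an}\in\cD^{-1}/\mathrm{im}(d)$. The class
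\[
\hind(V):=\hcycl(E)+a(\cT^{an})\in \hK(X)^0(B)
\]
does not depend on $E$ (Definition \ref{d:index}).

\begin{theorem}\label{t:B}
For every arithmetic scheme $X$ and every compact base $B$ we have
\begin{equation}\label{e:main}
\hind(V)=\htr\big(\hcycl(V)\big)+a\Big(\int_{M/B}e(T^v\pi)\wedge j(T^v\pi)\wedge\omega(V)\Big)\ .
\end{equation}
Here $\htr$ is the differential Becker--Gottlieb transfer, $e$ is the Euler form, and $j(\xi)$ is the analytic torsion class of the disc bundle of $\xi$. It has the form $j(\xi)=\sum_{k\ge1}j_k\,\ch_{2k}(\xi\otimes\C)$ with universal constants $j_k$ and $\deg\ch_{2k}=4k$.
\end{theorem}

The flat classes in $\hK(X)^0$ form the cohomology theory of the fibre $\bF(X)$ of the regulator. The second assertion below is the higher-dimensional form of Lott's conjecture.

\begin{kor}\label{c:C}
\begin{enumerate}
\item If the fibres are odd-dimensional, then $\hind(V)=\htr(\hcycl(V))$.
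\item If $x=\sum_i n_i\hcycl(V_i)+a(\eta)$ is flat, then $\sum_i n_i\hind(V_i)+a(\int_{M/B}e\wedge\eta)$ is the Becker--Gottlieb transfer of $x$ in $\bF(X)^0(B)$.
\item In all cases $4\,\hind(V)=4\,\htr(\hcycl(V))$.
\end{enumerate}
\end{kor}

If $X_\Q$ is not proper, we have no control of the heat forms at infinity. Theorem \ref{t:B} is then proved only in the analytic theory, and not for the absolute Hodge complex. We also do not determine here when the last term of \eqref{e:main} vanishes.

\subsection{Organization of the paper}\label{s:org}

In Section \ref{s:reg} we construct the regulator for admissible complexes and prove Theorem \ref{t:A}. The deformation over $\PP^1$ used there comes from \cite{BGS,BW,BT}, and the finite-rank models come from Block \cite{Block}.

In Section \ref{s:an} we define the analytic index and prove a cut-and-paste formula. The known gluing formulas do not cover holomorphic families, so we derive ours from Theorem \ref{t:A}. Rotating two sheets along a collar is a familiar device in gluing problems, see \cite{Bunke,Vishik}. Section \ref{s:bd} treats fibres with boundary by Igusa's doubling method \cite{Igusa}.

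In Section \ref{s:add} we show that an additive characteristic class of smooth bundles is determined by its values on disc bundles over finite coverings. This is in the spirit of \cite{Igusa}, but allows arbitrary monodromy and any cohomology theory. It rests on Waldhausen's manifold approach to $A$-theory. Section \ref{s:proof} completes the proof of Theorem \ref{t:B}. Two technical lemmas are deferred to Appendix \ref{s:app}.

\section{Regulators and Lott's relation}\label{s:reg}

In this section $Y=B\times\cX$ is the product of a manifold with corners and a complex manifold. We attach characteristic forms to a class of flat superconnections on $Y$ and show that they define a map on Waldhausen $K$-theory.

\subsection{The Deligne complex}

Let $F^p$ denote the forms with at least $p$ holomorphic differentials along $\cX$. Let $z$ be the coordinate of $[0,1]$ and $\iota(z):=1-z$. We set
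\[
\cD(p)(Y):=\big\{\alpha\in\Omega([0,1]\times Y;\C)\ \big|\ \alpha|_{z=1}\in F^p,\ \bar\alpha=(-1)^p\iota^*\alpha\big\}
\]
and $\cD:=\prod_{p\ge0}\cD(p)[2p]$. This is a commutative differential graded algebra, and we call $p$ the weight. The map $\alpha\mapsto(\alpha|_{1/2},\alpha|_1,\int_{1/2}^1\alpha)$ is a quasi-isomorphism to the usual cone computing real Deligne cohomology. The Eilenberg--MacLane spectra $H\cD(Y)$ form a sheaf which is homotopy invariant in $B$. If $\cX$ is a point, integration over $z$ identifies $H^{-1}(\cD(B))$ with $\prod_{p\ge1}H^{2p-2}(B;i^{p-1}\R)$.

Let $[x:y]$ be the coordinates of $\PP^1$, put $L:=\log|x/y|^2$, and define
\[
\ell:=\tfrac1{2\pi i}\Big(d\big((z-\tfrac12)L\big)+\tfrac12(\partial-\bar\partial)L\Big)\ .
\]
We have $\bar\ell=\iota^*\ell$, $\ell|_{z=1}\in F^1$ and $d\ell=\delta_{x=0}-\delta_{y=0}$. Hence $\int_{\PP^1}\ell\wedge-$ maps $\cD(Y\times\PP^1)$ to $\cD(Y)$, annihilates forms pulled back from $Y$, and satisfies
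\begin{equation}\label{e:P1}
\alpha|_{x=0}-\alpha|_{y=0}=d\int_{\PP^1}\ell\wedge\alpha+\int_{\PP^1}\ell\wedge d\alpha\ .
\end{equation}

\subsection{Admissible complexes and characteristic forms}

A \emph{reference bundle} on $Y$ is a finite sum of shifts of bundles of fibrewise forms $\Omega(M_i/B;V_i)$. Here $M_i\to B$ has closed Riemannian fibres, possibly of dimension zero, and $V_i$ is a hermitian bundle with connection on $M_i\times\cX$. Let $d_0$ be the fibrewise covariant exterior derivative, and let $H^s$, $s\in\Z$, be the fibrewise Sobolev spaces.

A family of operators has \emph{order} $k$ if it is bounded $H^{s+k}\to H^s$ for all $s$, locally uniformly on $Y$. We always require that its derivatives along $Y$ exist and have finite order. A family is \emph{tame} if it has order $0$ and so have its commutators with $d_0$ and $d_0^*$. Tame operators are closed under composition and adjoints. They are also closed under taking inverses which exist on $H^0$, by the formula for the commutator of an inverse.

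\begin{ddd}\label{d:adm}
An \emph{admissible complex} is a reference bundle with a superconnection $A''$ relative to $d_B+\bar\partial$, of total degree one, such that:
\begin{enumerate}
\item $(A'')^2=0$, and $A''$ differs from a connection by operators of finite order;
\item the component $A''_0$ of form degree zero differs from $d_0$ by an operator of order $0$;
\item it receives a quasi-isomorphism from such an object of finite rank, called a \emph{finite model}.
\end{enumerate}
Morphisms are closed, of total degree zero and of finite order, with tame component of form degree zero. A \emph{quasi-isomorphism} is a morphism which induces isomorphisms on the cohomology of $A''_0$ at all points of $Y$.
\end{ddd}

We obtain an exact category $\cP(Y)$. Its exact sequences are those isomorphic to the sequence of a triangular superconnection on a sum of reference bundles. It is closed under shifts, cones, duals and tensor products. The objects of finite rank form Block's pretriangulated dg-category \cite{Block}, which we regard as a stable $\infty$-category $\cC(Y)$. An acyclic object is contracted by its Green operator. Hence the complex of maps from an object of finite rank to an acyclic object is acyclic.

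A \emph{geometry} on $E\in\cP(Y)$ is a pair $g=(\gamma,H)$. Here $H$ is a positive invertible tame operator of degree zero, and $\gamma$ is a gauge transformation of finite order whose component of form degree zero is $1$. Geometries form a convex set. They can be pulled back, and they can be transported along isomorphisms.

Given a geometry, replace $A''$ by $\gamma^{-1}A''\gamma$ and let $A'$ be its adjoint for the metric defined by $H$, with the sign conventions of \cite[Section I]{BL}. Write $A''_{[k]}$ and $A'_{[k]}$ for the parts of degree $k$ in the forms on $B$, and $\bN$ for the number operator. On $[0,1]\times Y$ we define
\begin{equation}\label{e:A}
\bbA:=d_z+2\bN\,dz+\sum_{k\ge0}\big(z^kA''_{[k]}+(1-z)^kA'_{[k]}\big)\ .
\end{equation}
Let $\omega(E)=\omega(E,g)$ be the form whose weight $p$ component is the part of degree $2p$ of $\Tr_s\exp(-\bbA^2)$.

\begin{lem}\label{l:omega}
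We have $\omega(E)\in Z^0\cD(Y)$. It is polynomial in $z$, of degree bounded in terms of $\dim B$. It is natural in $Y$, additive under direct sums and multiplicative under tensor products. Duality acts on it by $(-1)^p$ in weight $p$.
\end{lem}
\begin{proof}
The component of $\bbA$ of form degree zero is $A_0''+A_0'$, which does not depend on $z$. So Lemma \ref{l:heat} shows that the form is smooth, closed and polynomial in $z$. The adjoint of $\bbA$ is $\iota^*\bbA$, which gives the reality condition.

At $z=1$ the curvature is $[A'',A'_{[0]}]$. A component with $a$ differentials along $B$ and of type $(b,c)$ along $\cX$ changes the grading by $b-a-c$. Only terms with $b=a+c$ contribute to the supertrace, so the part of degree $2p$ lies in $F^p$. The other assertions hold because \eqref{e:A} is compatible with the operations in question.
\end{proof}

The metrics $t^{\bN}H$, $t>0$, together with the correspondingly rescaled reference metrics, define an object over $(0,\infty)\times Y$. Let $\hat\omega(E)$ be its characteristic form. If $E$ is acyclic, then $\hat\omega(E)$ decays exponentially as $t\to\infty$ by Lemma \ref{l:heat}. In this case
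\begin{equation}\label{e:tau}
\tau(E):=-\int_1^\infty\hat\omega(E)\quad\text{satisfies}\quad d\tau(E)=\omega(E)\ .
\end{equation}

\subsection{The regulator}

For an exact sequence $\cE\colon 0\to E_0\to E_1\to E_2\to0$, let
\begin{equation}\label{e:def}
\tilde\cE\colon\quad 0\to E_0(1)\to\tilde E_1\to E_2\to 0
\end{equation}
be its push-out over $Y\times\PP^1$ along $y\colon E_0\to E_0(1)$. It restricts to $\cE$ at $x=0$ and to the split sequence at $y=0$.

\begin{prop}\label{p:reg}
There is a natural map of spectra $r\colon K(\cC(Y))\to H\cD(Y)$. For every $E\in\cP(Y)$ with a geometry there is a homotopy from $r[E]$ to $\omega(E)$. These homotopies are natural and coherently additive under direct sums, and for acyclic $E$ they are given by $\tau(E)$.
\end{prop}
\begin{proof}
For a presheaf $\mathcal{A}$ of symmetric monoidal groupoids, let $K^\oplus(\mathcal{A})$ be its group completion. Write $[\mathcal{A}]$ for the spectrum of natural maps $K^\oplus(\mathcal{A})\to H\cD$. As in \cite[Subsection 2.3]{BT}, the additive cocycle $\omega$ defines a point of $[\cP^{geom}]$, where $\cP^{geom}$ is the groupoid of objects with geometry. The geometries on a given object contract linearly to the geometry $(1,1)$, compatibly with pull-back. So forgetting the geometry is a colimit of concordance equivalences. Since $H\cD$ is homotopy invariant, we get $[\cP]\simeq[\cP^{geom}]$.

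The deformation \eqref{e:def} is functorial and additive. By \eqref{e:P1} it shows that the identity of $[S_2\cP]$ is homotopic to the map induced by passing to the split sequence. Applying it to one filtration step at a time, we obtain $[S_n\cP]\simeq[\cP]^n$ for Waldhausen's $S_\bullet$-construction. The realization of $K^\oplus(S_\bullet\cP)$ is the suspension of the $K$-theory $K(\cP,iso)$ of the exact category $\cP$. It follows that natural maps $K(\cP,iso)\to H\cD$ form a spectrum equivalent to $[\cP]$. Thus $\omega$ extends, essentially uniquely, to $K(\cP,iso)$.

The same argument applies to the subcategory $\cP^{ac}$ of acyclic objects. On it, $\tau$ provides a null-homotopy of $\omega$. Mapping cylinders satisfy the hypotheses of the fibration theorem \cite[1.6.4]{Wal85}. So the cofibre of $K(\cP^{ac},iso)\to K(\cP,iso)$ is the $K$-theory $K(\cP,qis)$ relative to quasi-isomorphisms, and we obtain a map from it to $H\cD$. Finally, a map from an object of finite rank to $E$ lifts up to homotopy to a finite model of $E$. The approximation theorem \cite[1.6.7]{Wal85} therefore gives $K(\cC)\simeq K(\cP,qis)$.
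\end{proof}

Let $\Lambda(E)$ be the set of pairs consisting of a form in $Z^0\cD(Y)$, called the \emph{curvature}, and a homotopy class of homotopies from $r[E]$ to this form. It is a torsor under the real vector space $\cD^{-1}(Y)/\mathrm{im}(d)$. It depends only on the image of $E$ in $\cC(Y)$. A cofibre sequence identifies $\Lambda(E_1)$ with the sum of torsors $\Lambda(E_0)+\Lambda(E_2)$.

The proposition provides elements $\lambda(E)=\lambda(E,g)\in\Lambda(E)$ of curvature $\omega(E)$. For any natural element $\lambda$ of such a torsor over $[0,1]\times Y$ we have the \emph{homotopy formula}: $\lambda|_1-\lambda|_0$ is the integral of the curvature over $[0,1]$.

\begin{prop}\label{p:lott}
For an exact sequence $\cE$ in $\cP(Y)$ with geometries we have
\begin{equation}\label{e:T}
\lambda(E_0)-\lambda(E_1)+\lambda(E_2)=\cT(\cE):=-\int_{\PP^1}\ell\wedge\omega(\tilde E_1)\ .
\end{equation}
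Here $\tilde E_1$ carries any geometry which restricts to that of $E_1$ at $x=0$ and to the sum of those of $E_0$ and $E_2$ at $y=0$. The right-hand side is the only natural solution of $d\cT=\omega(E_0)-\omega(E_1)+\omega(E_2)$ modulo exact forms which vanishes on geometrically split sequences.
\end{prop}
\begin{proof}
The left-hand side is such a solution. Let $\mu$ be any solution, and give $\cO(1)$ the Fubini--Study metric. Applying \eqref{e:P1} to $\mu(\tilde\cE)$ we get
\[
\mu(\cE)=\int_{\PP^1}\ell\wedge\big(\omega(E_0(1))-\omega(\tilde E_1)+\omega(E_2)\big)\ .
\]
The last summand contributes zero. So does the first, because $L$ has mean zero for the Fubini--Study volume.
\end{proof}

\subsection{The cycle map}

Let $X$ be an arithmetic scheme, $\cX:=X(\C)$, and let $M$ be compact. By Block's representability theorem \cite[Section 3]{Block}, a flat superconnection has a finite model if its part of form degree zero is a perfect complex of $C^\infty$-modules. This applies to the de Rham--Dolbeault resolution of a local system on $M$ of perfect complexes on $X$. Indeed, over each member of a finite cover of $M$ the local system is given by a bounded complex of vector bundles on $X$. We obtain exact functors
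\[
\mathbf{Fun}(M,\mathbf{Perf}(X))\to\cC(M\times\cX)\ ,
\]
natural in $M$. For $M$ a point we get a regulator $r\colon K(X)\to H\cD(\cX)$. By naturality for simplices in $M$ and descent for $H\cD$, the map $r$ for general $M$ factors through the function spectrum $K(X)^M$.

\begin{ddd}
We set
\[
\hK(X)^0(M):=\pi_0\Big(K(X)^M\times_{H\cD(M\times\cX)}H\big(\sigma^{\ge0}\cD(M\times\cX)\big)\Big)\ .
\]
If $E$ is an admissible complex with geometry which represents a local system of perfect complexes, then $\hcycl(E)$ is the class defined by this local system and by $\lambda(E)$.
\end{ddd}

The kernel of the curvature is $\bF(X)^0(M)$, where $\bF(X)$ is the fibre of $r$.

\begin{rem}
For a bundle with a hermitian metric, $\omega(V)$ maps to the characteristic form of \cite{BT} formed with the Chern connection along $\cX$. So $r$ is Beilinson's regulator followed by the map which forgets the conditions on growth and weight. If $X_\Q$ is proper, these conditions are empty for cycles of degree $0$ and for forms of degree $-1$. All our identities pass to the version invariant under complex conjugation of $X(\C)$, by applying the averaging projector to $\cD$.
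\end{rem}

\begin{proof}[Proof of Theorem \ref{t:A}]
The identification $\Lambda(E_1)=\Lambda(E_0)+\Lambda(E_2)$ comes from additivity in $K(X)^M$. So the assertions about $\hK(X)^0$ follow from Proposition \ref{p:lott}. The deformation \eqref{e:def} is defined over $\PP^1_\Z$, hence the uniqueness argument stays within arithmetic schemes.

The cycle map of \cite{BT} is also induced by a map of spectra into the pull-back defining their theory. It therefore lifts to elements $\lambda(V)$ of the corresponding torsors. Their $K$-theory sheaf is $M\times X\mapsto K(X)^M$ with $K(X)$ Quillen's $K$-theory \cite[Subsections 3.3 and 4.5]{BT}, so exact sequences again identify these torsors. Define $\cT:=\lambda(E_0)-\lambda(E_1)+\lambda(E_2)$. It has the three properties, and it satisfies Lott's relation.

The difference of two forms with the three properties is a natural class in absolute Hodge cohomology. It does not depend on the local geometries, since any two are concordant \cite[Subsection 4.3]{BT}. Its values on the two restrictions of \eqref{e:def} agree by the homotopy formula for $\PP^1$ in \cite[Subsection 5.4]{BT}. Hence it is zero.
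\end{proof}

\section{The analytic index}\label{s:an}

In this section $\pi\colon M\to B$ has closed fibres of dimension $n$ and a Riemannian structure, that is, a vertical metric and a horizontal distribution. We fix a bundle $V$ on $M\times X$ with a hermitian metric $h$.

\subsection{The small time limit}

Let $\Omega=\Omega(M/B;V)$ with $A''=d_M+\bar\partial$. It resolves $R\pi_*V$, and a finite model of $R\pi_*V$ maps to it by a quasi-isomorphism. The last point can be checked locally on $B$ by integrating over the simplices of a triangulation of the fibre. So $\Omega$ is admissible.

Let $g_t$ be $\kappa^n$ times the $L^2$-metric for the vertical metric divided by $t$. Thus $g_t=t^{\bN-n/2}g_1$. The universal constant $\kappa>0$ will be fixed in Subsection \ref{s:cut}. Write the characteristic form of this family over $(0,\infty)\times Y$ as $\hat\omega=\omega_t+\frac{dt}t\wedge\eta_t$.

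\begin{prop}\label{p:local}
As $t\to0$, locally uniformly with all derivatives,
\[
\omega_t=\int_{M/B}e(T^v\pi)\wedge\omega(V)+O(\sqrt t)\ ,\qquad \eta_t=O(\sqrt t)\ .
\]
\end{prop}
\begin{proof}
Write $A''=A''_M+\bar\partial$ and $A'=A'_M+\nabla^{1,0}$, where $\nabla^\cX:=\bar\partial+\nabla^{1,0}$ is the Chern connection of $h$ along $\cX$. On $(0,1)\times Y$ put
\[
\bbB:=d_z+zA''_M+(1-z)A'_M+\nabla^\cX\ ,
\]
and let $\bbB_t$ be this superconnection for the metric $g_t$. We first prove the formula for $\omega_t$ with $\bbB_t$ in place of $\bbA$.

Suppose $z=\frac12$. After conjugation by $t^{\bN/2}$ we have
\[
\bbB_t^2=(C_t^2-2\,dz\,D_t)+[\nabla^\cX,C_t]+(\nabla^\cX)^2\ ,
\]
where $C_t$ and $D_t$ are the operators of \cite[Section III]{BL}, depending on a point of $\cX$. Let $\nabla$ be the flat connection along $M$ and $\psi:=h^{-1}\nabla h$. Let $R^u$ be the curvature of $\nabla+\frac12\psi+\nabla^\cX$ on $M\times\cX$.

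For the first bracket, Bismut and Lott prove a Lichnerowicz formula and apply Getzler's rescaling to the Clifford variables $c(e_i)$, leaving the $\hat c(e_i)$ unscaled \cite[Theorem 3.11 and proof of Theorem 3.16]{BL}. The limit operator is the one for the trivial line bundle plus the matrix of forms $R^u|_M-dz\,\psi$, and these two commute. The remaining terms of $\bbB_t^2$ are operators of order zero. They consist of
\begin{itemize}
\item the components of $R^u$ with both arguments in $\cX$, or with one in $\cX$ and one horizontal;
\item the term $\frac{\sqrt t}2\sum_i c(e_i)R^u(e_i,\cdot)$, with the free argument in $\cX$;
\item a constant multiple of $\sqrt t\sum_i\hat c(e_i)\nabla^\cX\psi(e_i)$.
\end{itemize}
Under the same rescaling the last term tends to zero, and the others complete $R^u|_M$ to $R^u$. So the rescaling argument gives the limit $\int_{M/B}e\wedge\Tr\exp(-R^u+dz\,\psi)$, with an asymptotic expansion in powers of $\sqrt t$. This is the claim at $z=\frac12$.

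For general $z$, let $m_z$ multiply forms of type $(b,c)$ along $\cX$ by $(1-z)^{-b}z^{-c}$. Since $A'$ and $A''$ are flat,
\[
\bbB^2=m_z\big(z(1-z)[A'',A']\big)+dz\,(A''_M-A'_M)\ .
\]
Changing $t$ amounts to multiplying $[A'',A']$ by $t$ and forms of degree $k$ by $t^{-k/2}$. So each homogeneous component of $\Tr_s\exp(-\bbB_t^2)$ at $z$ is its value at $\frac12$ and time $4z(1-z)t$, multiplied by a function of $z$. This function depends only on the type of the component. The same rule holds for $\omega(V)$, and it is preserved by $\int_{M/B}e\wedge-$. The claim follows on $(0,1)\times Y$.

Now apply the claim to the family over $(0,\infty)\times B$ with vertical metric divided by $s$. Its Euler form is pulled back from $M$, so the limit does not involve $s$ or $ds$. Pull back along $s=1/(z(1-z))$ and conjugate by $z^{-\bN}$. The coefficients of $A''_{[k]}$ and $A'_{[k]}$ along $M$ become $z^k$ and $(1-z)^k$. Up to a closed scalar form, the connection form in the $z$-direction becomes
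\[
\bN\Big(\frac{dz}z+(1-z)\frac{ds}s\Big)=2\bN\,dz\ .
\]
So we obtain \eqref{e:A}. This proves the formula for $\omega_t$ on $(0,1)$, hence on $[0,1]$ by polynomiality. Applying that formula once more to the family over $(0,\infty)\times B$ and taking the $ds$-component gives the estimate for $\eta_t$.
\end{proof}

\begin{ddd}\label{d:index}
We define
\[
\lan(M)=\lan(M,V):=\lambda(\Omega,g_1)-\int_0^1\hat\omega\ \in\Lambda(R\pi_*V)\ .
\]
The \emph{analytic index} $\hind(V)\in\hK(X)^0(B)$ is the class defined by $R\pi_*V$ and $\lan(M)$. For a finite model $E$ with geometry, the \emph{analytic torsion form} is $\cT^{an}:=\lan(M)-\lambda(E)$.
\end{ddd}

The element $\lan(M)$ is natural in $B$ and has curvature $\int_{M/B}e\wedge\omega(V)$. Formulas \eqref{e:tau} and \eqref{e:T}, applied to the cones of $E\to\Omega$ and of $\mathrm{id}_E$, express $\cT^{an}$ by integrals of heat supertraces. If $\Omega$ is acyclic and $E=0$, then $\cT^{an}=-\int_0^\infty\hat\omega$. If moreover $\cX$ is a point, the formula for $\bbB^2$ shows that this is the torsion form of \cite{BL}, up to a constant factor in each degree.

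\subsection{Products}

Let $B$ be connected, and let $F\in\cP(B)$ represent the complexification of a local system of complexes over $\Z$ with constant, free cohomology sheaves. Then $F$ is quasi-isomorphic to an iterated extension of shifts of $\C$. This gives identifications
\[
\Lambda(E\otimes F)=\chi(F)\Lambda(E)\ ,\qquad \Lambda(F)=\cD^{-1}(B)/\mathrm{im}(d)\ ,
\]
where the second is normalized by $\lambda(\C)=0$ for the standard metric. They are compatible with all cofibre sequences defined over $\Z$. Indeed, by d\'evissage, $K_1$ of the category of unipotent local systems over $\Z$ is the finite group $K_1(\Z)$, which acts trivially on our torsors.

\begin{lem}\label{l:prod}
We have $\lambda(E\otimes F)=\chi(F)\lambda(E)+\lambda(F)\,\omega(E)$. Moreover, $\lambda(F^*)=(-1)^p\lambda(F)$ in weight $p$.
\end{lem}
\begin{proof}
Both formulas hold for $F=\C$. If they hold for two terms of an exact sequence $\cF$, they hold for the third. For $\cT(E\otimes\cF)=\omega(E)\cT(\cF)$ by \eqref{e:T}, and $\cT(\cF^*)=(-1)^p\cT(\cF)$ by the uniqueness in Proposition \ref{p:lott}.

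It remains to treat acyclic $F$. The second formula is then immediate from \eqref{e:tau}. For the first, rescale the metrics of $E$ and $F$ by independent parameters $t_E$ and $t_F$. The closed form $\hat\omega(E)\hat\omega(F)$ decays exponentially on the region $1\le t_E\le t_F$. By Stokes' theorem, $\tau(E\otimes F)=\omega(E)\tau(F)$ modulo exact forms.
\end{proof}

Let $Z\to B$ have closed fibres with constant, free integral cohomology, and put $\sigma(Z):=\lan(Z,\C)$. Its curvature is the constant $\chi(Z)$, so $\sigma(Z)\in H^{-1}(\cD(B))$. By the homotopy formula it does not depend on the Riemannian structure. Apply the lemma over $(0,1]\times B$, represent $\lambda(\Omega(Z/B))$ there by $\sigma(Z)+\int_0^t\hat\omega$, and integrate over $t$. This gives
\begin{equation}\label{e:prod}
\lan(M\times_BZ)=\chi(Z)\lan(M)+\sigma(Z)\wedge\int_{M/B}e\wedge\omega(V)\ .
\end{equation}

\subsection{Cutting and pasting}\label{s:cut}

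Let $W_1,\dots,W_4\to B$ be bundles with the same vertical boundary $N$. Suppose that they carry Riemannian structures and bundles with metrics, all pulled back from the same data on $N$ near the boundary. Put $Z_{ik}:=W_i\cup_NW_k$. Passing to cohomology relative to $N$ identifies the torsors in which the two sides of the following formula lie.

\begin{prop}\label{p:cut}
We have $\lan(Z_{12})+\lan(Z_{34})=\lan(Z_{14})+\lan(Z_{32})$.
\end{prop}
\begin{proof}
Put $Z^0:=Z_{12}\sqcup Z_{34}$ and $Z^1:=Z_{14}\sqcup Z_{32}$, with de Rham complexes $\Omega^0$ and $\Omega^1$. Both contain two copies of a collar $N\times(-1,1)$ with coordinate $u$, with $W_1$ and $W_3$ on the left. Choose $\rho\in C_c^\infty(-\frac12,\frac12)$ of integral one. For functions put $\res(f):=\int\rho f\,du$, and let $\res$ vanish on one-forms. Tensoring with the identity along $N$ gives tame morphisms $\res\colon\Omega^i\to\Omega_N:=\Omega(N/B;V)^{2}$. Their shifted cones form exact sequences
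\[
\cE^i\colon\quad 0\to\Omega_N[-1]\to C^i\to\Omega^i\to0\ .
\]

We construct an isomorphism $\Psi\colon C^0\to C^1$. On the collar, $C^i$ is the tensor product of $\Omega(N/B;V)$ with the complex
\[
Q\colon C^\infty((-1,1);\C^2)\to\Omega^1((-1,1);\C^2)\oplus\C^2\ ,\qquad Qf:=(df,\res f)\ .
\]
The map $Q$ is bijective, with $Q^{-1}(\alpha,c)(u)=c+\int\rho(u')\big(\int_{u'}^u\alpha\big)du'$. Choose a smooth map $G\colon(-1,1)\to U(2)$ which is the identity for $u\le-\frac12$ and the transposition for $u\ge\frac12$. Let $\Psi$ act by $G$ in degree zero and by
\[
QGQ^{-1}(\alpha,c)=\big(G\alpha+dG\cdot Q^{-1}(\alpha,c),\ \res(GQ^{-1}(\alpha,c))\big)
\]
in degree one. For $|u|\ge\frac12$ this is the tautological identification of the pieces $W_i$, and we extend it as such. The non-local part of $\Psi$ is an operator of order $-1$ in $u$ with kernel supported in $[-\frac12,\frac12]^2$, tensored with the identity along $N$. Hence $\Psi$ is tame. Replacing $G$ by $G^{-1}$ gives its inverse. The forms vanishing on $|u|\le\frac12$ compute the relative cohomology, and $\Psi$ is tautological on them. So $\Psi$ induces the identification of torsors in the statement.

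We work over $(0,1]\times B$. Give $C^i$ the sum of the $L^2$-metrics, multiplied by $\kappa^nt^{\bN-n/2}$. Let $H_s$, $s\in[0,1]$, be the linear path from the metric of $C^0$ to the pull-back of the metric of $C^1$. By Proposition \ref{p:lott} and the homotopy formula, $\lambda(\Omega^1)-\lambda(\Omega^0)$ is represented by
\[
\Theta:=\cT(\cE^1)-\cT(\cE^0)+\int_{[0,1]}\omega(C^0,H_s)\ ,
\]
where we use the direct sum geometries in \eqref{e:T}.

Each of the three integrands is a heat supertrace. Split it by a cut-off function which equals $1$ on $\Omega_N$ and for $|u|\le\frac34$, and which is supported in the collar. We apply Lemma \ref{l:heat}.3 to both parts. Up to $O(t^\infty)$, the outer part is the corresponding term for $\Omega^i$. It is independent of the parameter in $\PP^1$ or $[0,1]$, so it integrates to zero. Up to $O(t^\infty)$, the inner part depends only on the data on $N$. Consequently $\vartheta:=\Theta-\Theta'$ is $O(t^\infty)$ with all derivatives, where $\Theta'$ is the form obtained by replacing all four pieces by $W_1$.

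In that configuration $Z^0$ and $Z^1$ are isometric. Under the isometry, $\Psi$ induces the transposition of two summands of the relative cohomology. An involution acts trivially on a torsor under a real vector space, so $\Theta'$ is exact. Thus $\vartheta$ also represents $\lambda(\Omega^1)-\lambda(\Omega^0)$, and
\[
\lan(Z^1)-\lan(Z^0)=\vartheta|_{t=1}-\int_0^1d\vartheta=d\int_0^1\vartheta\ .\qedhere
\]
\end{proof}

Two circles can be cut and pasted into one, so $\sigma(S^1)=0$ for the constant bundle with fibre $S^1$. Changing $\kappa$ changes $\sigma(S^2)$ by a non-zero multiple of $\log\kappa$, because $\chi(S^2)\ne0$. We fix $\kappa$ by requiring $\sigma(S^2)=0$.

\section{Fibres with boundary}\label{s:bd}

We now extend both sides of the index formula to bundles $W\to B$ with compact fibres with corners, and we show that they are additive. The Riemannian structure and the metric of $V$ are assumed to be products near all faces. We write $I$ for an interval.

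\subsection{The differential transfer}

We follow \cite[Section 4]{BG}. Let $\Phi$ be the Gaussian Thom form \cite{MQ} of the vertical tangent bundle with its Bismut connection. It is multiplicative under direct sums and restricts to $e$ on the zero section. It extends by zero to the fibrewise one-point compactification.

Let $v$ be a section of this compactification which is $\infty$ on the vertical boundary. The Pontryagin--Thom construction followed by $v$ gives a stable map $\Sigma^\infty_+B\to\Sigma^\infty_+W$. On $\cD$ it is represented by $\int_{W/B}v^*\Phi\wedge-$. The comparison homotopy is canonical, since the space of Thom classes is contractible. We obtain a natural map
\[
\htr_v\colon\hK(X)^0(W)\to\hK(X)^0(B)\ .
\]
It is a sum over the components of the set where $v$ is finite.

We put $\htr:=\htr_v$ for $v=\sum_i\phi(u_i)\partial_{u_i}$. Here the $u_i$ are the outward collar coordinates, and $\phi$ increases from $0$ to $\infty$ inside the collar. On flat classes $\htr$ is the Becker--Gottlieb transfer $\tr$. If the boundary is smooth, the curvature of $\htr(\hcycl(V))$ is
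\begin{equation}\label{e:curv}
\int_{W/B}e\wedge\omega(V)+\frac12\int_{\partial W/B}e\wedge\omega(V)\ .
\end{equation}

\begin{lem}\label{l:aux}
Consider a deformation of the metric and of $v$ over $[0,1]$. Then $\int v^*\Phi\wedge\omega(V)$ has no component along $[0,1]$ in each of the following cases.
\begin{enumerate}
\item Wherever the deformation is non-constant, $W$ is a product $S\times\Sigma$ with a fixed manifold $\Sigma$, the data are products, only those on $\Sigma$ are deformed, and $(V,h)$ is pulled back from $S$.
\item The projection factors through a finite covering $\tilde B\to B$, and $(V,h)$ is pulled back from $\tilde B$.
\end{enumerate}
\end{lem}
\begin{proof}
The component of $v^*\Phi$ along $[0,1]$ has degree $\dim\Sigma-1$ along $\Sigma$ in the first case. In the second case it has total degree one less than the fibre dimension. So the fibre integral vanishes.
\end{proof}

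By the homotopy formula, such deformations do not change $\htr(\hcycl(V))$. In particular we may round corners, since this only alters a two-dimensional factor $\Sigma$.

\begin{prop}\label{p:tr}
The classes $\htr_W:=\htr(\hcycl(V))$ have the following properties.
\begin{enumerate}
\item $\htr_{W\times I}=\htr_W$.
\item If a fibrewise neat hypersurface $W_0$ cuts $W$ into $W_1$ and $W_2$, and the data are products near $W_0$, then $\htr_W=\htr_{W_1}+\htr_{W_2}-\htr_{W_0}$.
\item If $W$ is a linear disc bundle over a finite covering $q\colon\tilde B\to B$ and $(V,h)$ is pulled back from $\tilde B$, then $\htr_W=\hcycl(q_*V)$.
\end{enumerate}
\end{prop}
\begin{proof}
Forming the product with $(\R,\pm u\partial_u)$ multiplies $\htr_v$ by $\pm1$, since it amounts to smashing with a self-map of $S^1$ of that degree. With Lemma \ref{l:aux} this gives 1.

For 2, deform the normal component of $v$ near $W_0$ from zero to a function which rises from $0$ to $\infty$, falls to $-\infty$, and rises to $0$. The three pieces contribute $\htr_{W_1}$, $-\htr_{W_0}$ and $\htr_{W_2}$.

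For 3, deform to the linear connection and the radial vector field. We are left with $\htr$ for the covering $q$. By \cite{KP} this is the transfer which any sheaf of spectra has along a finite covering, obtained by descent from the sum over the sheets. The comparison homotopy on forms agrees with the one from descent, as both are local on $B$ and the space of sheaf maps $q_*\R\to\R$ is discrete. The cycle map is natural and coherently additive, so it commutes with this transfer.
\end{proof}

\subsection{Additivity of the analytic index}

Suppose that $W$ has smooth vertical boundary, and let $DW$ be its double. The Mayer--Vietoris sequence identifies the sum of the torsors of $DW$ and $\partial W$ with twice the torsor of $W$. We define $\lan(W)$ by
\[
2\lan(W)=\lan(DW)+\lan(\partial W)\ .
\]
Its curvature is \eqref{e:curv}. If there are corners, we round them first. By Lemma \ref{l:aux} and the homotopy formula, the metrics on auxiliary factors $\Sigma$ do not matter.

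\begin{prop}\label{p:add}
We have $\lan(W\times I)=\lan(W)$. In the situation of Proposition \ref{p:tr}.2 we have $\lan(W)=\lan(W_1)+\lan(W_2)-\lan(W_0)$.
\end{prop}
\begin{proof}
Put $\partial_i:=\partial W\cap W_i$ for $i=1,2$. Consider the poset formed by $\partial W_0$, $W_0$, $\partial_1$, $\partial_2$, $W_1$, $W_2$, and let $\cF$ be the $\Z$-linear stable category freely generated by its opposite. Then $K(\cF)\simeq K(\Z)^6$. Fibrewise cohomology with coefficients in $V$ is an exact functor on $\cF$. So we can form a group $\hK_\cF$ like $\hK(X)^0(B)$, with $K(\cF)$ in place of $K(X)^B$. Since $K_1(\cF)$ is finite, we have an exact sequence
\[
0\to\cD^{-1}/\mathrm{im}(d)\to\hK_\cF\to\Z^6\to0\ .
\]
Thus $\hK_\cF$ is torsion free. All bundles below are glued from products of members of the poset with fixed manifolds, and all identifications of torsors come from $\cF$. It therefore suffices to compute in $\hK_\cF$. We write $[Z]$ for the element given by $\lan(Z)$.

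For a closed union $Z=Z_1\cup_NZ_2$, Proposition \ref{p:cut} gives $2[Z]=[DZ_1]+[DZ_2]$. Hence
\begin{equation}\label{e:glue}
[Z]=[Z_1]+[Z_2]-[N]\ .
\end{equation}
By \eqref{e:prod}, $\sigma(S^1)=\sigma(S^2)=0$ and doubling, we have
\[
[W_0\times S^1]=[\partial W_0\times S^1]=0\ ,\qquad[\partial W_0\times D^2]=[\partial W_0]\ .
\]
Now $D(W_0\times I)=W_0\times S^1\cup\partial W_0\times D^2$ and $\partial(W_0\times I)=DW_0$. So \eqref{e:glue} gives $2[W_0\times I]=[\partial W_0]+[DW_0]=2[W_0]$. This argument applies to any bundle in place of $W_0$ and proves the first assertion.

Let $W_i'$ be the double of $W_i$ along $\partial_i$. It has boundary $DW_0$, and
\begin{align*}
DW&=W_1'\cup W_2'\ ,& DW_i&=W_i'\cup(W_0\times I)\ ,\\
\partial W&=\partial_1\cup\partial_2\ ,&\partial W_i&=\partial_i\cup W_0\ .
\end{align*}
From \eqref{e:glue} we get
\begin{align*}
[DW]-[DW_1]-[DW_2]&=[DW_0]-2[W_0\times I]\ ,\\
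[\partial W]-[\partial W_1]-[\partial W_2]&=[\partial W_0]-2[W_0]\ .
\end{align*}
The sum of these equations is $2([W]-[W_1]-[W_2])=-2[W_0]$.
\end{proof}

\subsection{Disc bundles}

For a euclidean vector bundle $\xi$ over $B$, with disc bundle $D(\xi)$ and sphere bundle $S(\xi)$, we define
\[
j(\xi):=\lan(D(\xi),\C)-\lambda(\C)\ .
\]
It is closed, and by the homotopy formula it is a characteristic class of $\xi$ with values in $H^{-1}(\cD(B))$. By Proposition \ref{p:add} it is stable. In particular its component of degree zero vanishes.

\begin{prop}\label{p:j}
\begin{enumerate}
\item In the situation of Proposition \ref{p:tr}.3, with $W=D(\xi)$, we have $\lan(W)=\lambda(q_*V)+q_*(j(\xi)\wedge\omega(V))$.
\item The class $j$ is additive, and $4j(\xi)=\sigma(S(\xi\oplus\xi))$.
\end{enumerate}
\end{prop}
\begin{proof}
Pull-back to a finite covering is injective on $\cD^{-1}/\mathrm{im}(d)$. So we may assume that $q$ is trivial and that all vector bundles are oriented. The first assertion then follows from \eqref{e:prod}, applied to $DW=S(\xi\oplus\R)$ and $\partial W=S(\xi)$.

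For the second we may assume, by stability, that the bundles $\xi$ and $\xi'$ have positive even rank. We have $2j(\xi)=\sigma(S(\xi\oplus\R))+\sigma(S(\xi))$. The fibres of $S(\xi\oplus\R)$ are oriented and of even dimension $m$. The Hodge star identifies the dual of their de Rham complex with its shift by $m$, and it respects the metrics $g_t$ up to a constant. By Lemma \ref{l:prod}, $\sigma(S(\xi\oplus\R))$ vanishes in odd weights $p>1$. In even weights it vanishes because $H^{2p-2}(BSO(m+1);\R)=0$. So $2j(\xi)=\sigma(S(\xi))$ in positive degrees.

Next, $S(\xi\oplus\xi')=D(\xi)\times_BS(\xi')\cup S(\xi)\times_BD(\xi')$. By \eqref{e:glue} and \eqref{e:prod} we get $\sigma(S(\xi\oplus\xi'))=\sigma(S(\xi))+\sigma(S(\xi'))$. Since $\sigma(S^1)=0$, the degree zero part of $\sigma(S(\xi))$ vanishes too. Both claims follow.
\end{proof}

An additive real characteristic class of real vector bundles is a multiple of $\ch_{2k}(\xi\otimes\C)$ in each degree $4k$, and it is zero in the other degrees. So $j$ has the form stated in Theorem \ref{t:B}.

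\begin{rem}
The constants $j_k$ are determined by circle bundles. For a complex line bundle $\xi$, the double covering $S(\xi)\to S(\xi^{\otimes2})$ shows that $(1-4^k)\sigma(S(\xi))$ is, in degree $4k$, the torsion of $S(\xi^{\otimes 2})$ with coefficients in the sign representation. That complex is acyclic, and \cite[Corollary 4.14]{BL} computes its torsion in terms of $\zeta(2k+1)$. We do not use these values.
\end{rem}

\section{Additive characteristic classes}\label{s:add}

This section is purely topological. We fix a space $\cV$ and a spectrum $\bF$. We consider smooth bundles $W\to B$, with compact base and compact fibres with corners, together with a map $W\to\cV$.

\begin{ddd}
An \emph{additive class} assigns to each such bundle an element $\delta(W)\in\bF^0(B)$ which is natural in $B$. It depends only on the isomorphism class of the bundle with rounded corners and on the homotopy class of the map. It satisfies $\delta(W\times I)=\delta(W)$, and $\delta(W)=\delta(W_1)+\delta(W_2)-\delta(W_0)$ whenever a fibrewise neat hypersurface $W_0$ cuts $W$ into $W_1$ and $W_2$.
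\end{ddd}

\begin{theorem}\label{t:rigid}
An additive class which vanishes on all linear disc bundles over finite coverings of the base is zero.
\end{theorem}

Call a bundle \emph{framed} if its vertical tangent bundle is stably trivial. It suffices to show that an additive class which vanishes on finite coverings vanishes on framed bundles. Indeed, $(W,\xi)\mapsto\delta(D(\xi))$ is an additive class over $\cV\times BO(n)$ which vanishes on finite coverings. Let $\nu$ be a stable inverse of the vertical tangent bundle $T^v$ of $W$. Then $D(\nu)$ is framed, and the value of the new class on $(D(\nu),T^v)$ is $\delta(D(\nu\oplus T^v))=\delta(W)$.

So we assume that $\delta$ vanishes on finite coverings, and we fix a framed bundle $W\to B$. We may assume that its total space is connected. Choose a compact codimension zero submanifold $U$ of a euclidean space which is homotopy equivalent to this total space, and replace $\cV$ by $U$.

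\subsection{Partitions}

A \emph{partition} \cite{Wal82} is a compact codimension zero submanifold $P$ of $U\times I^l\times I$ which contains a collar of the bottom, avoids the top, and is a product near the sides. It is a retractive space over $U$. Let $\bR:=\Sigma^\infty_+\Omega U$. A family of partitions over $B$ gives a family $\tilde P$ of perfect $\bR$-modules, its fibrewise suspension spectrum. We put
\[
\tilde\delta(P):=\delta(P)-\delta(U\times B)\ .
\]
For any bundle $W'$ over $U$, let $\langle W'\rangle$ be the family of $\bR$-modules of the retractive spaces $W'_b\sqcup U$.

\begin{lem}\label{l:cone}
Let $W_0\to W_1$ be a continuous fibrewise map of framed bundles, compatible up to homotopy with the maps to $U$. Then there is a family of partitions $P$ such that $\tilde P$ is the cofibre of $\langle W_0\rangle\to\langle W_1\rangle$ and $\tilde\delta(P)=\delta(W_1)-\delta(W_0)$.
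\end{lem}
\begin{proof}
For large $l$ the map to $U$ is homotopic to a fibrewise embedding of $W_1$ into the interior of $U\times I^l$. Its normal bundle is stably trivial and of large rank, hence trivial. Let $W_1'$ be a tubular neighbourhood. In the same way embed a thickening $W_0'$ of $W_0$ into the interior of $W_1'$. With the last interval taken to be $[0,4]$, put
\[
P:=\big(U\times I^l\times[0,1]\big)\cup\big(W_0'\times[1,2]\big)\cup\big(W_1'\times[2,3]\big)\ .
\]
This is the double mapping cylinder of $U\leftarrow W_0\to W_1$. Additivity gives the value of $\tilde\delta$.
\end{proof}

We say that $P$ \emph{realizes} a family $K$ of modules if $\tilde P$ is a shift of $K$. Taking $W_0=\emptyset$ realizes $\langle W\rangle$ by a family with $\tilde\delta(P)=\delta(W)$. Applying the lemma to $P\to U$ suspends $\tilde P$ and changes the sign of $\tilde\delta$. By compactness, every map of families of modules realized by $P_0$ and $P_1$ is induced, after enough suspensions, by a map of retractive spaces. So its cofibre is realized by a family $P$ with
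\begin{equation}\label{e:cof}
\tilde\delta(P)=\pm\tilde\delta(P_1)\pm\tilde\delta(P_0)\ .
\end{equation}

\subsection{Free modules}

Consider the space of partitions which, up to an $h$-cobordism, are obtained from the bottom collar by attaching $k$ trivial $m$-handles. Let $\cM$ be the colimit of these spaces under three operations: adding a handle, the lower stabilization, which increases $l$, and the upper stabilization, which increases $l$ and $m$ and suspends $\tilde P$. The assignment $P\mapsto\Sigma^{-m}\tilde P$ defines a map $\cM\to BGL(\bR)$. We use the following theorem, in which $Q_0$ is the zero component of $\Omega^\infty\Sigma^\infty$.

\begin{theorem}[Waldhausen \cite{Wal82,Wal87}, Waldhausen--Jahren--Rognes \cite{WJR}]\label{t:wal}
The square of plus constructions
\[
\xymatrix{\cM\ar[r]\ar[d]&\cM^+\ar[d]\\ BGL(\bR)\ar[r]&BGL(\bR)^+}
\]
is homotopy cartesian, and $\cM^+\simeq Q_0(U_+)$. The unit map $Q_0(U_+)\to BGL(\bR)^+$ is split injective on homotopy groups.
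\end{theorem}

\begin{lem}\label{l:free}
If $P$ realizes a family of free modules, then $\tilde\delta(P)=0$.
\end{lem}
\begin{proof}
After two suspensions, each fibre of $P$ is equivalent to $U\vee\bigvee^kS^m$ as a retractive space. After enough lower stabilizations, general position lets us embed the standard handlebody into it with an $h$-cobordism as complement. So $P$ is given by a map $B\to\cM$. By additivity, and since $\delta$ vanishes on the trivial covering, $(-1)^m\tilde\delta$ is unchanged by the three operations. It is thus a natural class for maps from finite complexes to $\cM$.

Attaching small trivial handles at the points of a configuration defines a map
\[
c\colon\mathrm{colim}_k\,(U^k)_{h\Sigma_k}\to\cM\ .
\]
The class vanishes on maps which factor through $c$, because $\delta$ vanishes on finite coverings. By the Barratt--Priddy--Quillen--Segal theorem, the plus construction of the source is $Q_0(U_+)$. On homotopy groups, $c^+$ followed by the map to $BGL(\bR)^+$ is the unit map. So $c^+$ induces split injections between isomorphic finitely generated abelian groups, and it is an equivalence.

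Hence $\Sigma^\infty_+c$ is an equivalence. By compactness there is a finite subcomplex $B_1\subset\cM$ containing the image of $B$ such that $\Sigma^\infty_+B\to\Sigma^\infty_+B_1$ factors through $\Sigma^\infty_+$ of a finite subcomplex of the source of $c$. The class vanishes there, and therefore on $B$.
\end{proof}

\subsection{Resolutions}

A \emph{stable cover} is a map $B'\to B$ for which $\Sigma^\infty_+B'\to\Sigma^\infty_+B$ has a section. It induces an injection on $\bF^0$. Since $B$ is compact, we can always replace $B'$ by a finite subcomplex, and then by a compact manifold.

\begin{lem}\label{l:res}
Let $K$ be a family of connective perfect $\bR$-modules over $B$. After passing to a stable cover, there is a family $K_0$ of free modules, realized by a family of partitions, and a map $K_0\to K$ which is surjective on $\pi_0$.
\end{lem}
\begin{proof}
Form the spaces $\cE(K_b)$ of Lemma \ref{l:surj} fibrewise over $B$. By that lemma, the total space maps to $B\times BGL(\bR)$ by a homology equivalence. So it is a stable cover of $B$. Over it we have a family $K'$ of free modules with a map to $K$ which is surjective on $\pi_0$.

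Let $[K']$ be its classifying map to the H-group $BGL(\bR)^+$. Pull back the acyclic map $BGL(\bR)\to BGL(\bR)^+$ along $-[K']$. Over this further stable cover there is a family $K''$ of free modules such that $[K'\oplus K'']$ is null-homotopic. By Theorem \ref{t:wal}, the classifying map of $K'\oplus K''$ lifts to $\cM$. Let $K_0$ be this family, enlarged by a trivial free summand if necessary, and map the added summands to $K$ by zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:rigid}]
Let $P$ realize a family $K$ of finite cell modules which are connective and of Tor-amplitude at most $d$. We show $\tilde\delta(P)=0$ by induction on $d$. The case $K=\langle W\rangle$ then gives the theorem.

If $d=0$, the modules are projective, and they are stably free because they are finite cell modules. After attaching trivial handles, Lemma \ref{l:free} applies. If $d\ge1$, pass to a stable cover and choose $K_0\to K$ as in Lemma \ref{l:res}. The desuspension of its cofibre is connective and of Tor-amplitude at most $d-1$. So $\tilde\delta(P)=0$ by \eqref{e:cof}, Lemma \ref{l:free} and the induction hypothesis.
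\end{proof}

\section{The transfer index theorem}\label{s:proof}

\begin{proof}[Proof of Theorem \ref{t:B}]
Let $\cV$ be the classifying space of the groupoid of vector bundles on $X$. A map $W\to\cV$ is the same as a bundle $V$ on $W\times X$. For a bundle $W\to B$ with compact fibres, let $\hind_W$ be the class defined by $\lan(W)$, and put
\[
\delta(W):=\hind_W-\htr_W-\tr\big(a(j(T^v)\wedge\omega(V))\big)\ .
\]
The first two terms both have the curvature \eqref{e:curv}, and the third is flat. So $\delta(W)\in\bF(X)^0(B)$. Flat classes are homotopy invariant, hence $\delta(W)$ does not depend on the Riemannian structure, the metric of $V$, or the collars.

By Propositions \ref{p:tr} and \ref{p:add}, and since $j$ is stable, $\delta$ is an additive class. On a disc bundle over a finite covering, $V$ is pulled back from the covering. There $\delta$ vanishes by Propositions \ref{p:tr}.3 and \ref{p:j}.1. By Theorem \ref{t:rigid} we have $\delta=0$. For closed fibres this is \eqref{e:main}, because $\tr(a(\alpha))=a(\int_{M/B}e\wedge\alpha)$.
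\end{proof}

\begin{proof}[Proof of Corollary \ref{c:C}]
The Euler form of a bundle of odd rank is zero, which gives 1. In the situation of 2, the form $\sum_in_i\omega(V_i)=-d\eta$ is exact. Since $e$ and $j$ are closed, the sum of the correction terms vanishes.

For 3, put $\xi:=T^v\pi$. Apply 1 to the sphere bundle $S(\xi\oplus\xi)\to M$ with the pull-back of $V$. By \eqref{e:prod} and Proposition \ref{p:j}, the analytic index is $a(4j(\xi)\wedge\omega(V))$. The complex structure of $\xi\oplus\xi$ gives a vertical vector field without zeros. Scaling it to $\infty$ and using Lemma \ref{l:aux}.2, we see that the differential transfer is zero. So $4\,a(j(\xi)\wedge\omega(V))=0$ on $M$. Its transfer to $B$ is four times the last term of \eqref{e:main}.
\end{proof}

\appendix
\section{Some technical results}\label{s:app}

\subsection{Heat operators}

Suppose that the non-local parts of the superconnection and of the geometry of an admissible complex act within a closed subset $O$ of the underlying manifolds, and that the complex is a fibrewise de Rham complex with its $L^2$-metric away from $O$. We call a cut-off function \emph{allowed} if it is constant near $O$.

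\begin{lem}\label{l:heat}
Let $E$ be an admissible complex with a geometry, and let $\bbA_t$ be the superconnection \eqref{e:A} for the metrics $t^{\bN}H$. The following hold locally uniformly and with all derivatives.
\begin{enumerate}
\item $\Tr_s\exp(-\bbA_t^2)$ is a smooth closed form, polynomial in $z$, which grows at most polynomially as $t\to\infty$.
\item If $E$ is acyclic, this form decays exponentially as $t\to\infty$.
\item Suppose that two complexes as above agree near the support of a function $\chi$ which is allowed for both. Then the forms $\Tr_s\big(\chi\exp(-\bbA_t^2)\big)$ differ by $O(t^\infty)$ as $t\to0$.
\end{enumerate}
\end{lem}
\begin{proof}
The operator $D:=A_0''+A_0'$ is self-adjoint for $H$. Since $H$ is tame, $D$ differs from the elliptic operator $d_0+d_0^*$ by an operator of order $0$. So the graph norms of the powers of $D$ are Sobolev norms. It follows that $e^{-sD^2}$ is uniformly bounded on every Sobolev space. For $s>0$ it is of trace class between any two of them, with norm polynomial in $s^{-1}$.

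After conjugation by $t^{\bN/2}$, the curvature is $tD^2$ plus terms of positive form degree and finite order. These terms are polynomial in $z$ and $t^{\pm1/2}$. So $\exp(-\bbA_t^2)$ and its derivatives are finite sums of Duhamel integrals
\[
\int_{\Delta^k}e^{-s_0tD^2}Q_1e^{-s_1tD^2}\cdots Q_ke^{-s_ktD^2}\,ds
\]
with $Q_i$ of finite order. At each point of the simplex some $s_i$ is at least $1/(k+1)$, so the integrals converge in trace norm. Supertraces of commutators with smoothing operators vanish, hence the form is closed. This proves 1. If $E$ is acyclic, then $D^2$ has a positive lower bound, locally uniformly, and 2 follows.

Allowed functions commute with $H$, and their commutator with $D$ is Clifford multiplication by their differential. So $e^{isD}$ has finite propagation speed as measured by allowed functions. Write the Gaussian as a Fourier integral. If $\chi$ and $\chi'$ are allowed and have disjoint supports, we get $\chi'e^{-sD^2}\chi=O(s^\infty)$ between any two Sobolev spaces. Likewise, the operators $e^{-sD^2}\chi$ of the two complexes differ by $O(s^\infty)$. Inserting a nested sequence of allowed cut-off functions into the Duhamel integrals proves 3.
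\end{proof}

\subsection{Spaces of surjections}

Let $\bR$ be a connective ring spectrum, and let $K$ be a module with $\pi_0K$ finitely generated. Let $\cE_k(K)$ be the space of pairs $(F,f)$, where $F\simeq\bR^k$ and $f\colon F\to K$ is surjective on $\pi_0$. Let $\cE(K)$ be the colimit under adding $(\bR,0)$. The following proof adapts an argument of Quillen \cite{Quillen}.

\begin{lem}\label{l:surj}
The map $\cE(K)\to BGL(\bR)$ which forgets $f$ is a homology equivalence.
\end{lem}
\begin{proof}
If $f$ is surjective on $\pi_0$ and $F'$ is free, then every $f'\colon F'\to K$ lifts through $f$. A shear then gives $(F,f)\oplus(F',f')\simeq(F,f)\oplus(F',0)$. By symmetry, $\cE(K)$ is connected.

Take homology with coefficients in a field, and let $p$ be the induced map. Direct sum makes $H_*(\cE(K))$ a graded commutative algebra, not known to be unital, and a module over $H_*(BGL(\bR))$. Let $e$ be the class of a point. Then $e^2=e$ and $p(ey)=y$. It remains to show $x=e\,p(x)$ for all $x$, which we do by induction on the degree. The case of degree zero is clear.

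The shear $(F,f)\oplus(F,f)\simeq(F,f)\oplus(F,0)$ is natural in $(F,f)$. So, if $\sum x'\otimes x''$ is the coproduct of $x$, we have $\sum x'x''=\sum x'p(x'')$. By induction, the terms in which both factors have positive degree agree. The remaining terms give $2ex=x+e\,p(x)$. Multiplying by $e$ yields $ex=e\,p(x)$, and therefore $x=e\,p(x)$.
\end{proof}

\end{document}
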